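\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\vth}{\vartheta}
\newcommand{\pp}{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Multi-bubble Ancient Yamabe Flows]{A Short Construction of Multi-bubble\\ Ancient Yamabe Flows on the Sphere}
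\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge3$, we give a short proof of the theorem of Chen, Kim, and Musso on Type II ancient Yamabe flows on $\Ss^n$ that concentrate backward in time at the vertices of coaxial regular polygons. We recover all of its conclusions, including the uniform multi-bubble asymptotics, the Kelvin invariance, the indefinite Ricci curvature, the Gromov--Hausdorff limit, and the continuous families of inequivalent flows. The argument works for any finite set of at least two points.

The proof is a shooting argument whose estimates come from one integral identity and one explicit barrier. It needs no linear solvability theory, weighted H\"older spaces, energy estimates, or coercivity near a sum of bubbles.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Ancient solutions and multi-bubble flows}
A geometric flow is called ancient when it is defined for all sufficiently negative times. Such flows model singularities, and they tend to be rigid: every ancient Ricci flow on $\Ss^2$, for example, is rotationally symmetric \cite{DHS}. This rigidity fails for the Yamabe flow
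\begin{equation}\label{YF}
\pp_sg=-R_g\,g
\end{equation}
in the conformal class of the round metric $g_0$ on $\Ss^n\subset\R^{n+1}$, $n\ge3$. We say that an ancient solution has \emph{Type I} if $|s|\max|\Rm_{g(s)}|$ stays bounded as $s\to-\infty$, and \emph{Type II} if it does not.

Rotationally symmetric examples of Type I appear in \cite{King,DDKS}, and rotationally symmetric towers of bubbles of Type II in \cite{DDS}. Chen, Kim, and Musso \cite{CKM1} broke the symmetry by constructing Type II flows that concentrate at the vertices of coaxial regular polygons. In the sequel \cite{CKM2}, which is mainly about classification, they realized every finite set of at least two points as a concentration set.

Our purpose is to prove the two main theorems of \cite{CKM1} in full by a shorter and more elementary argument. No result of \cite{CKM1} or \cite{CKM2} is used. The ideas that we share with those papers are identified in Subsection \ref{ss:strategy}.

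\subsection{Main geometric result}
A flow is \emph{rotationally symmetric} if there is one line through the origin such that all its time slices are invariant under the orthogonal maps fixing that line pointwise. Flows $g$ and $g'$ are \emph{geometrically equivalent} if
\begin{equation}\label{equiv}
g'(s)=c\,\Phi^*g\big(c^{-1}(s-s_0)\big)
\end{equation}
for some $c>0$, $s_0\in\R$, and conformal diffeomorphism $\Phi$ of $\Ss^n$.

Let $h\ge1$ and $k\ge2$. Given heights $\vth=(\vth_1,\dots,\vth_h)$ with $-1<\vth_1<\dots<\vth_h<1$, put $\omega_j=e^{2\pi i(j-1)/k}\in\R^2$ and
\[
\mathbf q_{jl}=\Big(\sqrt{1-\vth_l^2}\,\omega_j,\vth_l,0_{\R^{n-3}}\Big)\in\R^n,\qquad
\Sigma_{h,k}(\vth)=\{(\mathbf q_{jl},0):1\le j\le k,\ 1\le l\le h\}\subset\Ss^n.
\]
For $\Sigma=\Sigma_{h,k}(\vth)$ and $m=hk$, the next statement is \cite[Theorem 1.1]{CKM1}.

\begin{theorem}[Main geometric result]\label{thm:geo}
Let $n\ge3$, and let $\Sigma\subset\Ss^n$ consist of $m\ge2$ points. Then \eqref{YF} has a smooth solution $g=g_\Sigma$ on $\Ss^n\times(-\infty,0)$, conformal to $g_0$, for which the following hold.
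\begin{enumerate}
\item[(i)] As $s\to-\infty$, the volume measure of $g(s)$, normalized to have mass one, converges weakly to $\frac1m\sum_{q\in\Sigma}\delta_q$.
\item[(ii)] The Yamabe quotient $\mathcal Y(g)=\operatorname{Vol}(g)^{-(n-2)/n}\int R_g\,dv_g$ of $g(s)$ tends to $m^{2/n}\mathcal Y(g_0)$ as $s\to-\infty$.
\item[(iii)] The solution has Type II.
\item[(iv)] At some point $z_0$ independent of $s$, the tensor $\Ric_{g(s)}$ is indefinite for all $s<0$.
\item[(v)] When $m\ge3$, no rotationally symmetric flow is geometrically equivalent to $g$.
\item[(vi)] For any $V_0>0$, the metrics $g(s)$ rescaled to volume $V_0$ converge in the Gromov--Hausdorff sense, as $s\to-\infty$, to the wedge of $m$ round $n$-spheres of volume $V_0/m$ each, with its path metric.
\item[(vii)] If $g_\Sigma$ and $g_{\Sigma'}$ are geometrically equivalent, then $\Sigma$ and $\Sigma'$ have the same cardinality. For fixed $h,k\ge2$, the set $\{0=\vth_1<\dots<\vth_h<1\}$ has a nonempty relatively open subset $\mathcal V$ such that the flows attached to $\Sigma_{h,k}(\vth)$, $\vth\in\mathcal V$, are pairwise inequivalent.
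\end{enumerate}
\end{theorem}

\subsection{Parabolic formulation and main analytic result}
Set
\[
p=\frac{n+2}{n-2},\qquad \nu=\frac{n-2}2,\qquad \theta=1-\frac1p,\qquad L=1-\frac{4}{n(n-2)}\Delta_{\Ss^n}.
\]
The metric $u^{p-1}g_0$ has scalar curvature $n(n-1)u^{-p}Lu$. Hence, if $u>0$ solves
\begin{equation}\label{pde}
\pp_tu^p=u^p-Lu\quad\text{on }\Ss^n\times(-\infty,t_0),
\end{equation}
then a solution of \eqref{YF} for $s<0$ is given by
\begin{equation}\label{gs}
g(s)=n(n-1)e^{-\theta t}u(\cdot,t)^{p-1}g_0,\qquad s=e^{-\theta t_0}-e^{-\theta t}.
\end{equation}
The \emph{bubble} with scale $\lambda\in(0,\frac12]$ and center $\zeta\in\Ss^n$ is the stationary solution
\[
U_{\lambda,\zeta}=\ell^{-\nu},\qquad \ell(z)=\lambda+\frac{1-\lambda^2}{4\lambda}|z-\zeta|^2.
\]

\begin{theorem}[Main analytic result]\label{thm:an}
Let $n\ge3$, let $\Sigma=\{q_1,\dots,q_m\}\subset\Ss^n$ with $m\ge2$, and let $G\subset O(n+1)$ be the group of orthogonal maps preserving $\Sigma$. There are $\kappa_1,\dots,\kappa_m,\gamma>0$, $t_0<0$, and a smooth positive solution $u$ of \eqref{pde} such that
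\begin{equation}\label{ratio}
\sup_{\Ss^n}\Big|\frac{u}{u_*}-1\Big|\le C|t|^{-\gamma},\qquad\text{where }u_*=\sum_{j=1}^mU_{\kappa_j|t|^{-1/(n-2)},\,q_j}.
\end{equation}
Both $u$ and the map $q_j\mapsto\kappa_j$ are $G$-invariant.
\end{theorem}

Stereographic projection turns this into \cite[Theorem 1.2]{CKM1}, for one layer and for several layers at once. The layer heights can even be taken constant in time.

\begin{corollary}[Euclidean form]\label{cor}
For $h,k,\vth$ as above, the equation $\pp_tv^p=\Delta v+\frac{n+2}4v^p$ has a positive solution on $\R^n\times(-\infty,0)$ such that $\sup_{\R^n}|v/v_*-1|\to0$ as $t\to-\infty$. Here
\begin{gather*}
v_*=\mathsf c_n\sum_{l=1}^h\sum_{j=1}^k\Big(\frac{\mu_l}{\mu_l^2+|x-\xi_{jl}|^2}\Big)^{\nu},\qquad \mathsf c_n=\Big[\frac{4n(n-2)}{n+2}\Big]^{\nu/2},\\
\mu_l(t)=\tilde\kappa_l|t|^{-\frac1{n-2}}\big(1+O(|t|^{-\frac1{n-2}})\big),\qquad \xi_{jl}=\sqrt{1-\mu_l^2}\,\mathbf q_{jl},
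\end{gather*}
with $\tilde\kappa_l>0$. For every $t<0$, the function $v(\cdot,t)$ is nonradial and $v(x,t)=|x|^{2-n}v(x/|x|^2,t)$. The conformal lift of $v$ is smooth and positive on all of $\Ss^n$, so it defines a compact ancient Yamabe flow.
\end{corollary}

\subsection{Proof strategy and relation to previous work}\label{ss:strategy}
The proof in \cite{CKM1} is an inner--outer gluing. It develops two linear theories in weighted H\"older spaces and combines them through three fixed-point arguments.

The construction in \cite{CKM2} avoids gluing. As outlined in \cite[Section 1.2]{CKM2}, it controls the distance from $u$ to a modulated sum of bubbles $V$ through the energy and its second variation, shoots in corrected amplitudes and unstable geometric parameters, and obtains compactness from a Green kernel estimate. Its conclusion \cite[Theorem 1.10]{CKM2} is stated in $\dot H^1$. That norm does not by itself give \eqref{ratio}, from which we derive Theorem \ref{thm:geo}(iv) and (vi).

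We share the outer frame of \cite{CKM2}: solutions on finite time intervals, parameters governed by integrals of $u^p-V^p$ rather than $u-V$, and the no-retraction theorem. Shooting of this kind has a long history; see \cite{MZ,CMM}. The simplification lies in the estimates inside this frame.

\medskip\noindent\textbf{(1) One identity for all modes.}
We assume a pointwise bound $|u-V|\le\beta$ with an explicit $\beta$, and integrate $u^p-V^p$ against spherical harmonics transplanted to each bubble. Each of these moments satisfies a scalar ODE with a small error (Lemma \ref{lem:id}). Degree zero gives the unstable modes, degree one gives the motion of the bubbles, and all higher degrees are damped. The leading scales minimize a convex function, as in \cite[Section 5]{CKM1}.

\medskip\noindent\textbf{(2) One barrier.}
Away from the bubble cores, $\beta$ is a strict supersolution, so $|u-V|$ cannot reach it there. In a core, contact would contradict the smallness of the moments. Pairing a barrier with a compactness argument in the cores is familiar from linear elliptic estimates such as those of \cite{DKM}, and barriers also treat the outer problem in \cite{CKM1}. Here the pairing is applied directly to the nonlinear flow, and the moments take the place of a Liouville theorem.

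\medskip\noindent\textbf{(3) No energy method.}
We never expand the energy, prove a spectral gap for a sum of bubbles, or modulate amplitudes. Since the quantity being propagated is already a pointwise bound, the continuation of solutions, their compactness, and \eqref{ratio} need only standard interior regularity.

\medskip\noindent\textbf{(4) Geometric results.}
These follow from \eqref{ratio} alone. The scalar-flat outer limit, the collapsing exterior region, and the use of cross-ratios come from \cite[Section 6]{CKM1}. We shorten the arguments by using the sign of the scalar curvature, the topology of complete flat manifolds, and analyticity.

\subsection{Organization of the paper}
Section \ref{sec:main} deduces Theorem \ref{thm:an} and Corollary \ref{cor} from two propositions. These are proved in Sections \ref{sec:mom} and \ref{sec:pt}. Section \ref{sec:geo} contains the proof of Theorem \ref{thm:geo}.

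\subsection{Notation and conventions}
Integrals without a domain are over $\Ss^n$ with the round measure, and $|z-z'|$ is the distance in $\R^{n+1}$. The constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $n$, $\Sigma$, and the spherical harmonic $\vph$ when one is present. Times satisfy $t\le t_0$, where $|t_0|$ is large in terms of $n$ and $\Sigma$ only. A dot means $d/dt$.

We quote two facts from parabolic theory.
\begin{enumerate}
\item[(P1)] \emph{The Krylov--Safonov estimate} \cite{KS}, \cite[Chapter VII]{Lie}. Let $w\in W^{2,1}_\infty(B_1\times(-1,0))$ satisfy $|w|\le1$ and $|\pp_tw-A^{ik}\pp_{ik}w-A^i\pp_iw|\le1$ a.e., where the coefficients are measurable, $N^{-1}\Id\le(A^{ik})\le N\Id$, and $|A^i|\le N$. Then $w$ is H\"older continuous on $B_{1/2}\times[-\frac12,0]$, with exponent and norm controlled by $n$ and $N$.
\item[(P2)] By (P1) and Schauder estimates \cite[Chapter IV]{Lie}, smooth solutions of $\pp_tu^p=c_0u^p-Lu$, $0\le c_0\le1$, that lie between two fixed positive constants on $\Omega\times(t',t'']$, with $\Omega\subset\Ss^n$ open, have all derivatives uniformly bounded on compact subsets. For smooth positive initial data on $\Ss^n$ there is a unique local solution. It depends continuously on the data and continues as long as it stays between two positive constants.
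\end{enumerate}

\section{Proof of Theorem \ref{thm:an}}\label{sec:main}
\subsection{Setup}
\subsubsection{Bubbles}
Write $\lambda=e^{-r}$, so that $\ell=\cosh r-\sinh r\,(\zeta\cdot z)$, and let $U=U_{\lambda,\zeta}$. The M\"obius map
\[
Y(z)=Y_{\lambda,\zeta}(z)=\frac{z-(\zeta\cdot z)\zeta+\big(\cosh r\,(\zeta\cdot z)-\sinh r\big)\zeta}{\ell(z)}
\]
is the dilation by $1/\lambda$ in stereographic coordinates centered at $\zeta$, and $Y^*g_0=\ell^{-2}g_0=U^{p-1}g_0$. By conformal covariance,
\begin{equation}\label{cov}
L(U\,\vph\circ Y)=U^p\,(L\vph)\circ Y,\qquad \int U^{p+1}\vph\circ Y=\int\vph .
\end{equation}
A spherical harmonic $\vph$ of degree $d$ satisfies $L\vph=\Lambda_d\vph$, where $\Lambda_d=1+\frac{4d(d+n-1)}{n(n-2)}$. Thus $\Lambda_0=1$, $\Lambda_1=p$, and $\Lambda_d>p$ for $d\ge2$.

Let $\Gamma(z,\zeta)=(2/|z-\zeta|)^{n-2}$, which satisfies $L\Gamma(\cdot,\zeta)=0$ away from $\zeta$. With $\varsigma=|z-\zeta|^2/4$ we have $\lambda\ell=\varsigma+\lambda^2(1-\varsigma)$ and $|Y+\zeta|^2=4\lambda(1-\varsigma)/\ell$. Since $0\le1-(1+x)^{-\nu}\le C\sqrt x$ for $x\ge0$, it follows that
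\begin{equation}\label{far}
|U-\lambda^\nu\Gamma(\cdot,\zeta)|\le C\lambda^{\nu+1}|z-\zeta|^{1-n},\qquad |Y+\zeta|\le4\lambda|z-\zeta|^{-1}.
\end{equation}

If $(\lambda,\zeta)$ moves, we encode its velocity by the vector $b=\dot r\,\zeta+\sinh r\,\dot\zeta\in\R^{n+1}$. Then
\begin{equation}\label{vel}
\dot U=\nu U\,b\cdot Y,\qquad |\dot Y|\le C|b|.
\end{equation}
The first formula follows by differentiating $\ell$. For the second, $r\mapsto Y$ is a one-parameter group, so $|\pp_rY|\le C$. Also $Y_{\lambda,Q\zeta}=QY_{\lambda,\zeta}Q^{-1}$ for $Q\in O(n+1)$ and $|DY|\le1/\lambda$, so $|\pp_\zeta Y|\le C/\lambda\le C\sinh r$.

\subsubsection{The leading scales}
Let $M=\int\Gamma(\cdot,\zeta)$ and $B_{ij}=\frac{(n+1)M}{p|\Ss^n|}\Gamma(q_i,q_j)$ for $i\ne j$. For $\sigma\in\R^m$ define
\[
\Psi(\sigma)=\sum_{i<j}\Big(B_{ij}e^{\sigma_i+\sigma_j}-\frac{\sigma_i+\sigma_j}{2(m-1)}\Big),\qquad\text{so that}\quad
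\pp_j\Psi=\sum_{i\ne j}B_{ij}e^{\sigma_i+\sigma_j}-\frac12 .
\]
The group $G$ permutes the indices. Let $H\subset\R^m$ be the subspace of invariant vectors. The map $\sigma\mapsto(\sigma_i+\sigma_j)_{i<j}$ is injective on $H$. Indeed, for $m\ge3$ it is injective on $\R^m$, and for $m=2$ a reflection in $G$ exchanges $q_1$ and $q_2$. Hence $\Psi|_H$ is coercive and has positive definite Hessian. Let $\sigma^*$ be its minimizer, set $\kappa_j=e^{\sigma_j^*/\nu}$, and fix $0<\gamma\le\frac1{4(n-2)}$ so small that
\begin{equation}\label{convex}
(\sigma-\sigma^*)\cdot\nabla\Psi(\sigma)\ge2\gamma|\sigma-\sigma^*|^2\qquad\text{for }\sigma\in H,\ |\sigma-\sigma^*|\le1 .
\end{equation}

\subsubsection{The approximate solution and the barrier}
We use the small quantities
\[
\eta=|t|^{-\frac1{n-2}},\qquad \ep=\eta^\nu=|t|^{-1/2},\qquad \delta=\ep^2\eta^{-1/4}.
\]
Here $\eta$ is the size of a bubble core and $\ep$ is the size of a bubble far from its core. Note that $\ep^{p-1}=\eta^2$ and $\ep^2\le\delta\le\eta^{3/4}$. Given $\sigma\in\R^m$ and $\zeta\in(\Ss^n)^m$, put
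\[
\lambda_j=e^{\sigma_j/\nu}\eta,\qquad U_j=U_{\lambda_j,\zeta_j},\qquad Y_j=Y_{\lambda_j,\zeta_j},\qquad V=\sum_jU_j,\qquad W_j=V-U_j .
\]
The error of the approximation is $E=V^p-LV=V^p-\sum_jU_j^p$. Finally, let
\[
\rho_j=\max\{\eta,|z-q_j|\},\qquad \rho=\min_j\rho_j,\qquad \beta=\ep\eta^{1/4}\sum_j\rho_j^{-1/2}.
\]

\begin{definition}
A triple $(u,\sigma,\zeta)$ is \emph{admissible} at time $t$ if $w=u-V$ and the parameters satisfy
\begin{equation}\label{adm}
|\sigma-\sigma^*|\le1,\qquad \max_j|\zeta_j-q_j|\le\eta,\qquad |w|\le\beta\ \text{ on }\Ss^n .
\end{equation}
\end{definition}

\subsection{Estimates of the errors}
In this subsection $(\sigma,\zeta)$ satisfies the first two inequalities in \eqref{adm}. Then
\begin{equation}\label{size}
U_j\asymp\ep\rho_j^{2-n},\quad V\asymp\ep\rho^{2-n},\quad V^{p-1}\asymp\eta^2\rho^{-4},\quad \beta\asymp\ep\eta^{1/4}\rho^{-1/2}\le C\eta^{1/4}V .
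\end{equation}
In particular $c\ep\le V\le C/\ep$, and $|w|\le V/2$ for an admissible triple.

\begin{lemma}[Error estimates]
For every $j$,
\begin{gather}
|E|+|V^{p-1}-U_j^{p-1}|U_j+V^{p-2}U_jW_j\le C\ep V^{p-1},\label{e1}\\
|E-pU_j^{p-1}W_j|\,U_j\le C(\ep^2V^{p-1}+\ep^pV).\label{e2}
\end{gather}
Moreover,
\begin{equation}\label{ints}
\begin{gathered}
\int(V+V^p)\le C\ep,\qquad \int V^p\rho\le C\ep\eta,\qquad \int V^p\beta\le C\delta,\\
\int V^{p-1}\le C\eta,\qquad \int V^{p-1}\beta^2\le C\ep^2\eta^{1/2}.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Fix $z$ and let $q_i$ be a nearest point of $\Sigma$. At $z$ we have $U_i\asymp V$ and $W_i\le C\ep\le CV$, so Taylor's formula gives
\[
E=pU_i^{p-1}W_i+O(\ep^2V^{p-2}+\ep^p),\qquad V^{p-1}-U_i^{p-1}=O(\ep V^{p-2}).
\]
This proves \eqref{e1} and \eqref{e2} for $j=i$. For $j\ne i$, they follow from the bound on $E$ and $U_j\le C\ep$.

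The first line of \eqref{ints} follows from \eqref{size}, because $\int\rho^{2-n}\le C$ and $\int\rho^{-e}\le C\eta^{n-e}$ for exponents $e>n$. For the second line, $n\ge3$ gives $\int\rho^{-e}\le C\int_0^2\max\{\eta,x\}^{-e}x^2\,dx\le C\eta^{3-e}$ for $e=4,5$.
\end{proof}

\begin{lemma}[Projected error]\label{lem:proj}
For every $j$,
\[
\int EU_jY_j=-\ep^2M\sum_{i\ne j}\Gamma(q_i,q_j)e^{\sigma_i+\sigma_j}\,\zeta_j+O(\ep^2\eta).
\]
\end{lemma}
\begin{proof}
By \eqref{e2} and \eqref{ints}, we may replace $E$ with $pU_j^{p-1}W_j$. By \eqref{cov},
\[
\int pU_j^pY_jW_j=\int L(U_jY_j)\,W_j=\sum_{i\ne j}\int U_jY_j\,U_i^p .
\]
By \eqref{far}, the mass of $U_i^p$ is $\int LU_i=\int U_i=M\lambda_i^\nu+O(\ep\eta)$, and on a fixed small ball about $q_i$ we have $U_jY_j=-\lambda_j^\nu\Gamma(q_i,q_j)\zeta_j+O(\ep\rho)$. Outside this ball $U_i^p\le C\ep^p$. By \eqref{ints}, the $i$-th term is therefore $-M\lambda_i^\nu\lambda_j^\nu\Gamma(q_i,q_j)\zeta_j+O(\ep^2\eta)$. Finally, $\lambda_i^\nu=\ep e^{\sigma_i}$.
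\end{proof}

\subsection{The moments and the motion of the bubbles}
For a spherical harmonic $\vph$, define the \emph{moment}
\[
I_j[\vph]=\int(u^p-V^p)\,U_j\,\vph\circ Y_j .
\]
We write $a=(I_1[1],\dots,I_m[1])$ for the moments of degree zero, and $I_j[y]\in\R^{n+1}$ for the moments of the coordinate functions. Given a solution $u$ of \eqref{pde} on a time interval, we let $(\sigma,\zeta)$ move so that the moments of degree one are constant:
\begin{equation}\label{mod}
\frac d{dt}I_j[y]=0,\qquad j=1,\dots,m .
\end{equation}
This is a linear system for the velocities $b=(b_1,\dots,b_m)$ of the $m$ bubbles. Its coefficients are smooth in $(t,\sigma,\zeta)$, so it is an ODE for $(\sigma,\zeta)$ on the open set where its matrix is invertible. The following result is proved in Section \ref{sec:mom}.

\begin{prop}[Moment equations]\label{prop:mom}
At an admissible time the matrix of \eqref{mod} is invertible. The solution satisfies
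\begin{equation}\label{ode}
|b|\le C\ep^2,\qquad |\dot\zeta_j|\le C\ep^2\eta^{3/2},\qquad \big||t|\dot\sigma-\nabla\Psi(\sigma)\big|\le C\eta^{1/2},
\end{equation}
and, for every spherical harmonic $\vph$ of degree $d\ne1$,
\begin{equation}\label{odeI}
\dot I_j[\vph]=\Big(1-\frac{\Lambda_d}p\Big)I_j[\vph]+O(\ep^2).
\end{equation}
\end{prop}

Taking $d=0$, we fix $K\ge1$, depending only on $n$ and $\Sigma$, such that at admissible times
\begin{equation}\label{odea}
|\dot a-\theta a|\le\frac{\theta K}{2|t|}.
\end{equation}

\subsection{Trajectories and the pointwise bound}
The unstable quantities are $a$ and $\sigma-\sigma^*$. We normalize them as
\[
X(t)=(X',X'')=\big(K^{-1}|t|\,a,\ |t|^\gamma(\sigma-\sigma^*)\big),
\]
and aim to keep $X(t)$ in $D=\{(X',X'')\in H\times H:|X'|\le1,\ |X''|\le1\}$.

Fix $T<t_0$ and $X_0\in D$. At time $T$, set
\[
\zeta_j=q_j,\qquad \sigma=\sigma^*+|T|^{-\gamma}X_0'',\qquad u^p=V^p+\sum_i\alpha_iU_i^p ,
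\]
with $\alpha$ chosen so that $X(T)=X_0$. This is a linear system for $\alpha$. By \eqref{e1} and \eqref{ints}, its matrix $(\int U_i^pU_j)$ equals $|\Ss^n|\Id+O(\ep^2)$. Hence $\alpha$ is unique, lies in $H$, depends continuously on $X_0$, and is $O(\ep^2)$.

Now $w=V[(1+\sum_i\alpha_i(U_i/V)^p)^{1/p}-1]$, and $\eta|\nabla U_i|+\eta^2|\nabla^2U_i|\le CU_i$. Also $\ep^2V\asymp\ep(\eta/\rho)^{n-2}\le C\eta^{1/4}\beta$. Therefore
\begin{equation}\label{init}
|w|+\eta^2|Lw|\le C\eta^{1/4}\beta,\qquad |I_j[\vph]|\le C\ep^2\qquad\text{at }t=T .
\end{equation}
In particular, the initial triple is admissible.

The \emph{trajectory} of $X_0$ is the maximal solution of \eqref{pde} and \eqref{mod} with these data. Both equations are $G$-equivariant. By uniqueness, $u$ stays $G$-invariant and $X(t)$ stays in $H\times H$. The following result is proved in Section \ref{sec:pt}.

\begin{prop}[Pointwise bound]\label{prop:pt}
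Let $|t_0|$ be large. If a trajectory is admissible on $[T,t_1]$, where $t_1\le t_0$, and $X(t_1)\in D$, then all three inequalities in \eqref{adm} are strict at time $t_1$.
\end{prop}

\subsection{Choice of the initial data}
\begin{prop}[Shooting]\label{prop:shoot}
Let $|t_0|$ be large. For each $T<t_0$, some trajectory is admissible and satisfies $X(t)\in D$ on all of $[T,t_0]$.
\end{prop}
\begin{proof}
Let $t_1(X_0)$ be the supremum of the times $t\le t_0$ such that, on $[T,t]$, the trajectory exists, is admissible, and has $X\in D$. Suppose that $t_1(X_0)<t_0$ for every $X_0\in D$.

Up to time $t_1$ we have $u\asymp V$ and $|b|\le C$. By (P2) and Proposition \ref{prop:mom}, the trajectory continues beyond $t_1$. By Proposition \ref{prop:pt}, it satisfies \eqref{adm} strictly on $[T,t_1]$, and hence slightly longer. Thus $X(t_1)\in\pp D$.

Let $t\in[T,t_1]$. By \eqref{odea}, \eqref{convex}, and \eqref{ode},
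\begin{alignat*}{2}
\frac12\frac d{dt}|X'|^2&\ge\frac\theta2-\frac1{|t|}>0&\qquad&\text{if }|X'|=1,\\
\frac{|t|}2\frac d{dt}|X''|^2&\ge\gamma-C|t|^\gamma\eta^{1/2}>0&&\text{if }|X''|=1,
\end{alignat*}
where we used $|t|^\gamma\le\eta^{-1/4}$. So $X(t)$ is interior to $D$ for $T\le t<t_1$, and lies outside $D$ immediately after $t_1$. By continuous dependence on the data, $t_1$ is a continuous function of $X_0$. Moreover, $t_1=T$ on $\pp D$. Then $X_0\mapsto X(t_1(X_0))$ retracts the convex body $D$ onto its boundary, which Brouwer's theorem forbids.
\end{proof}

\subsection{Completion of the proofs of Theorem \ref{thm:an} and Corollary \ref{cor}}
Let $u_T$ be given by Proposition \ref{prop:shoot}. Integrating \eqref{ode} gives
\begin{equation}\label{center}
|\zeta_j-q_j|\le C\int_{-\infty}^t\ep^2\eta^{3/2}\,dt'\le C\eta^{3/2}.
\end{equation}
By \eqref{vel}, $|\log(V/u_*)|\le C(|\sigma-\sigma^*|+\eta^{-1}\max_j|\zeta_j-q_j|)\le C|t|^{-\gamma}$. By \eqref{size}, $|u_T/V-1|\le C\eta^{1/4}\le C|t|^{-\gamma}$. Thus $u_T$ satisfies \eqref{ratio} on $[T,t_0]$, with $C$ independent of $T$. By (P2), along a sequence $T\to-\infty$ the functions $u_T$ converge smoothly on compact sets to a positive $G$-invariant solution of \eqref{pde} satisfying \eqref{ratio}. This proves Theorem \ref{thm:an}.

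For the corollary, take $\Sigma=\Sigma_{h,k}(\vth)$ and
\[
v(x,t)=\frac{\mathsf c_n}{(1+|x|^2)^{\nu}}\,u\Big(\pi(x),t_0+\frac{n+2}4t\Big),\qquad \pi(x)=\frac{(2x,|x|^2-1)}{1+|x|^2}.
\]
By conformal covariance $v$ solves the stated equation, and its lift is a constant multiple of $u$. For $\zeta=(\mathbf q,0)$, $\mu=2\lambda/(1+\lambda^2)$, and $\xi=\sqrt{1-\mu^2}\,\mathbf q$, we have
\[
\ell(\pi(x))=\frac{\mu^2+|x-\xi|^2}{\mu(1+|x|^2)}.
\]
The rotation by $2\pi/k$ belongs to $G$, so the scales agree within each layer. Hence $u_*$ becomes a sum $v_*$ of the stated form. The reflection $z_{n+1}\mapsto-z_{n+1}$ also belongs to $G$, and it corresponds to the Kelvin transform.

Finally, as $t\to-\infty$, $u$ tends to infinity on $\Sigma$ and to zero at every other point of the equator $\{z_{n+1}=0\}$. After decreasing $t_0$, no $v(\cdot,t)$ is constant on $\{|x|=1\}$, so none is radial. \qed

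\section{The Moment Equations: Proof of Proposition \ref{prop:mom}}\label{sec:mom}
\begin{lemma}[Moment identity]\label{lem:id}
Let $u$ solve \eqref{pde} on a time interval, and let $(\sigma,\zeta)$ be any $C^1$ curve. Let $\vph$ be a spherical harmonic of degree $d$, and put $Z=U_j\,\vph\circ Y_j$. At an admissible time,
\begin{equation}\label{id}
\dot I_j[\vph]=\Big(1-\frac{\Lambda_d}p\Big)I_j[\vph]+\int EZ+O(\ep^2\eta^{1/2})-p\nu\int(b_j\cdot y)\vph(y)\,dy+O(\delta|b|).
\end{equation}
The first three terms on the right do not involve $b$, and the last two are linear in $b$.
\end{lemma}
\begin{proof}
By \eqref{pde}, $\pp_tu^p=(u^p-V^p)+E-Lw$. By \eqref{cov}, $LZ=\Lambda_dU_j^{p-1}Z$. Hence
\[
\dot I_j[\vph]=I_j[\vph]+\int EZ-\Lambda_d\int U_j^{p-1}wZ-p\int V^{p-1}\dot VZ+\int(u^p-V^p)\dot Z .
\]
We treat the last three integrals in turn, using $|Z|\le CU_j$ and \eqref{ints}. By Taylor's formula and \eqref{e1},
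\[
|u^p-V^p-pU_j^{p-1}w|\,U_j\le CV^{p-1}(\beta^2+\ep\beta)\le CV^{p-1}(\beta^2+\ep^2).
\]
Thus $p\int U_j^{p-1}wZ=I_j[\vph]+O(\ep^2\eta^{1/2})$. By \eqref{vel} and \eqref{e1}, $|V^{p-1}\dot V-U_j^{p-1}\dot U_j|\,U_j\le C|b|\ep V^p$. With \eqref{cov}, this gives
\[
\int V^{p-1}\dot VZ=\nu\int(b_j\cdot y)\vph(y)\,dy+O(\ep^2|b|).
\]
Finally, $|\dot Z|\le C|b|U_j$ by \eqref{vel}, so the last integral is bounded by $C|b|\int V^p\beta\le C\delta|b|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
Take $\vph(y)=y$ in \eqref{id}. Since $\Lambda_1=p$ and $\int(b_j\cdot y)y\,dy=\frac{|\Ss^n|}{n+1}b_j$, Lemma \ref{lem:proj} turns \eqref{mod} into
\[
\nu b_j+O(\delta|b|)=-\ep^2\sum_{i\ne j}B_{ij}e^{\sigma_i+\sigma_j}\,\zeta_j+O(\ep^2\eta^{1/2}).
\]
The matrix on the left is $\nu\Id+O(\delta)$, so it is invertible and $|b|\le C\ep^2$. The term $O(\delta|b|)$ can then be absorbed in the error on the right. Since $\lambda_j^\nu=|t|^{-1/2}e^{\sigma_j}$, we have
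\[
\nu b_j=-\Big(\dot\sigma_j+\frac1{2|t|}\Big)\zeta_j+\nu\,\frac{1-\lambda_j^2}{2\lambda_j}\,\dot\zeta_j .
\]
The components parallel and orthogonal to $\zeta_j$ give the rest of \eqref{ode}. Lastly, $\int|EZ|\le C\ep\int V^p\le C\ep^2$, so \eqref{odeI} follows from \eqref{id}.
\end{proof}

\section{The Pointwise Bound: Proof of Proposition \ref{prop:pt}}\label{sec:pt}
The first inequality in \eqref{adm} is strict because $|\sigma-\sigma^*|\le|t_1|^{-\gamma}$. The second is strict by \eqref{center}, which used only \eqref{ode} and $\zeta_j(T)=q_j$.

Suppose that the assertion about the third inequality fails for arbitrarily negative $t_0$. Then there is a sequence of trajectories as in the proposition, with $t_1\to-\infty$, and of points $z_1$, such that
\[
\pm w(z_1,t_1)=\beta(z_1,t_1)=:\beta_1 .
\]
We omit the index of the sequence and assume that the sign is fixed. By \eqref{init}, we may assume $t_1>T$.

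\medskip\noindent\textbf{Step 1: The contact point lies in a core.}
By \eqref{pde},
\begin{equation}\label{weq}
pu^{p-1}\pp_tw+Lw=f,\qquad f=u^p-V^p+E-pu^{p-1}\dot V .
\end{equation}
We have $|\dot V|\le C\ep^2V\le C\ep$ and $\ep\le C(\rho/\eta)^{1/2}\beta$. Thus \eqref{size} and \eqref{e1} give, on $[T,t_1]$,
\begin{equation}\label{fest}
|f|\le CV^{p-1}(\beta+\ep)\le C(\eta/\rho)^{3/2}\rho^{-2}\beta .
\end{equation}
A direct computation on $\Ss^n\setminus\{q\}$ shows that
\[
L|z-q|^{-1/2}=\frac{2n-5}{n(n-2)}\Big(|z-q|^{-5/2}+\frac{2n-1}4|z-q|^{-1/2}\Big).
\]
So in the region $\rho>\eta$ the function $\beta$ is smooth, $\pp_t\beta>0$, and $L\beta\ge c\rho^{-2}\beta$.

Suppose that $(z_1,t_1)$ lies in this region. The function $\beta\mp w$ is nonnegative for $t\le t_1$ and vanishes at $(z_1,t_1)$. Hence $\pp_t(\beta\mp w)\le0$ and $L(\beta\mp w)\le0$ at that point, and \eqref{weq} gives $\pm f\ge c\rho^{-2}\beta$ there. By \eqref{fest}, this forces $\rho\le C\eta$. In every case, then, $|z_1-q_j|\le C\eta(t_1)$ for some $j$.

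\medskip\noindent\textbf{Step 2: The remainder is large on a ball.}
From now on $\ep,\eta,\delta$ denote their values at $t_1$. By Step 1, $\beta_1\asymp\ep\eta^{-1/4}$. On the part of the cylinder $B(z_1,\eta)\times[t_1-1,t_1]$ where $t\ge T$, we have
\[
u^{p-1}\asymp\eta^{-2},\qquad |w|+\eta^2|f|\le C\beta_1 .
\]
If $T>t_1-1$, extend $u$ and $w$ to earlier times by their values at $T$. By \eqref{init}, equation \eqref{weq} and these bounds then hold a.e.\ on the whole cylinder, with $f=Lw(\cdot,T)$ for $t<T$.

Divide \eqref{weq} by $pu^{p-1}\beta_1$, and dilate normal coordinates at $z_1$ by $1/\eta$. Then $w/\beta_1$ is a bounded solution of a uniformly parabolic equation with bounded right-hand side on a unit cylinder. By (P1), there is $c>0$ such that
\begin{equation}\label{ball}
\pm w(\cdot,t_1)\ge\beta_1/2\qquad\text{on }B(z_1,c\eta).
\end{equation}

\medskip\noindent\textbf{Step 3: The moments are too small for this.}
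For each spherical harmonic $\vph$, we have $|I_j[\vph]|\le C\ep^2$ at time $t_1$. In degree zero, this holds because $X(t_1)\in D$. In degree one, it follows from \eqref{mod} and \eqref{init}, since $|T|^{-1}\le|t_1|^{-1}$. In higher degrees, it follows by integrating \eqref{odeI} from $T$, since $1-\Lambda_d/p<0$.

Define $F$ on $\Ss^n$ by $F\circ Y_j=\delta^{-1}U_j^{-p}(u^p-V^p)$ at time $t_1$. By \eqref{cov} and \eqref{ints},
\[
\int|F|\le\frac C\delta\int V^p\beta\le C,\qquad \int F\vph=\frac{I_j[\vph]}\delta=O(\eta^{1/4})\to0 .
\]
Spherical harmonics span a dense subspace of $C^0(\Ss^n)$. Therefore $\int F\chi\to0$ along our sequence for every continuous $\chi$.

On $B(z_1,c\eta)$, however, $U_j\asymp V\asymp1/\ep$, so \eqref{ball} gives $\pm F\circ Y_j\ge c\,\ep\beta_1/\delta\ge c$. The map $Y_j$ stretches lengths in this ball by a factor comparable to $1/\eta$. Hence $\pm F\ge c$ on a ball of fixed radius. Along a subsequence the centers of these balls converge, and a nonnegative bump function $\chi$ at the limit point gives a contradiction. \qed

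\section{Proof of Theorem \ref{thm:geo}}\label{sec:geo}
Let $u$ be given by Theorem \ref{thm:an}, let $\hat g(t)=u^{p-1}g_0$, and define $g(s)$ by \eqref{gs}. The time $t_0$ will be decreased once, in the proof of (iv). We use the notation of Section \ref{sec:main} with $\sigma=\sigma^*$ and $\zeta_j=q_j$. Thus $V=u_*$, and $u=(1+o(1))V$ uniformly as $t\to-\infty$.

\subsection{Concentration and the Yamabe quotient: proof of (i)--(ii)}
The density $U_j^{p+1}$ has mass $|\Ss^n|$ and tends to zero uniformly away from $q_j$. At each point all bubbles but one are $O(\ep)$, so $0\le V^{p+1}-\sum_jU_j^{p+1}\le C\ep V^p$. By \eqref{ints}, we conclude that $dv_{\hat g}\rightharpoonup|\Ss^n|\sum_j\delta_{q_j}$. This proves (i).

Along \eqref{YF}, the scalar curvature satisfies $\pp_sR=(n-1)\Delta_gR+R^2$. The maximum principle gives $R(s)\ge-1/(s-s')$ for every $s'<s$. Hence $R\ge0$, that is, $Lu\ge0$. This sign allows us to replace $u$ by $V$ under the integral:
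\[
\int uLu=(1+o(1))\int VLu=(1+o(1))\int uLV=(1+o(1))\int V\sum_jU_j^p\to m|\Ss^n| .
\]
The limit holds because the last integrand lies between $\sum_jU_j^{p+1}$ and $V^{p+1}$. Thus $\mathcal Y(g)=\mathcal Y(\hat g)\to n(n-1)(m|\Ss^n|)^{2/n}$, which is (ii).

\subsection{Curvature: proof of (iii)--(iv)}
By \eqref{far}, $u/\ep\to u_\infty=\sum_j\kappa_j^\nu\Gamma(\cdot,q_j)$ locally uniformly on $\Ss^n\setminus\Sigma$. Fix $t$ and freeze $\ep$ and $\eta$ at that time. The function $\tilde u(z,\tau)=\ep^{-1}u(z,t+\eta^2\tau)$, $-1<\tau\le0$, solves $\pp_\tau\tilde u^p=\eta^2\tilde u^p-L\tilde u$. On compact subsets of $\Ss^n\setminus\Sigma$ it lies between positive constants independent of $t$. By (P2),
\[
\eta^{-2}\hat g(t)\to g_\infty=u_\infty^{p-1}g_0\qquad\text{in }C^\infty_{\rm loc}(\Ss^n\setminus\Sigma).
\]

The metric $g_\infty$ is scalar-flat because $Lu_\infty=0$. It is complete because $g_\infty\ge c\dist(\cdot,\Sigma)^{-4}g_0$. If it were Ricci-flat, it would be flat, since it is locally conformally flat. The simply connected manifold $\Ss^n\setminus\Sigma$ would then be isometric to $\R^n$, although it has $m\ge2$ ends. So $\Ric_{g_\infty}(z_0)\ne0$ at some point $z_0$. Being trace-free, this tensor is indefinite.

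The Ricci tensor is unchanged by constant rescaling, so $\Ric_{g(s)}(z_0)\to\Ric_{g_\infty}(z_0)$. After decreasing $t_0$, we obtain (iv). Since $|s|e^{\theta t}\to1$, we also have
\[
|s|\,|\Rm_{g(s)}|(z_0)=\frac{|\Rm_{g_\infty}|(z_0)+o(1)}{n(n-1)\,\eta^2}\to\infty ,
\]
which is (iii).

\subsection{Symmetry breaking: proof of (v)}\label{ss:sym}
Let $g'$ be related to $g$ by \eqref{equiv}. By (i), its normalized volume measures converge to the uniform measure on $\Phi^{-1}(\Sigma)$. If $g'$ is rotationally symmetric, this finite set is invariant under all orthogonal maps fixing an axis. The only finite orbits of that group are the two poles, so $m\le2$.

\subsection{The Gromov--Hausdorff limit: proof of (vi)}
The volume of $\hat g(t)$ tends to $m|\Ss^n|$. It therefore suffices to show that $(\Ss^n,\hat g(t))$ converges to the wedge $\mathcal W$ of $m$ unit spheres. We attach the $j$-th sphere at its point $-q_j$.

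On the closure of the cap $\mathcal C_j=\{|z-q_j|<\sqrt\eta\}$ we have $U_j\ge c$ and $W_j\le C\ep$. Thus
\begin{equation}\label{bilip}
\hat g=(1+o(1))\,Y_j^*g_0\qquad\text{uniformly on }\overline{\mathcal C_j}.
\end{equation}
Regard $Y_j$ as a map into the $j$-th sphere of $\mathcal W$, and put $A=\Ss^n\setminus\bigcup_j\mathcal C_j$ and $A'=\mathcal W\setminus\bigcup_jY_j(\mathcal C_j)$. By \eqref{far}, $\diam A'\le C\sqrt\eta$.

By \eqref{size}, the length element of $\hat g$ is at most $C\eta\rho^{-2}$ times the round one. Two points of $A$ can be joined by at most two radial arcs leading away from $\Sigma$ and a path of bounded round length that stays a fixed distance from $\Sigma$. Hence
\[
\diam_{\hat g}A\le C\eta\int_{\sqrt\eta}^\infty\frac{d\rho}{\rho^2}+C\eta\le C\sqrt\eta .
\]

Collapse $A$ to a point, that is, replace the distance by $\min\{\dist(z,z'),\dist(z,A)+\dist(z',A)\}$. This changes distances by at most $\diam A$, and the new distance depends only on the lengths of paths in the closed caps. Do the same with $A'$ in $\mathcal W$. By \eqref{bilip}, the maps $Y_j$ induce a $(1+o(1))$-bi-Lipschitz bijection between the two quotients, whose diameters are bounded. This proves (vi).

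\subsection{Inequivalent flows: proof of (vii)}
By Subsection \ref{ss:sym}, equivalence of $g_\Sigma$ and $g_{\Sigma'}$ implies $\Sigma'=\Phi^{-1}(\Sigma)$ for a conformal diffeomorphism $\Phi$, which is a M\"obius map. Hence the two sets have the same cardinality, and the same set of cross-ratios
\[
\frac{|z_1-z_3|\,|z_2-z_4|}{|z_1-z_2|\,|z_3-z_4|}
\]
of quadruples of distinct points.

Fix $h,k\ge2$. Each quadruple of distinct labels $(j,l)$ gives a cross-ratio that is a real-analytic function on the convex set $\{0=\vth_1<\dots<\vth_h<1\}$. Let $f_1,\dots,f_N$ be the distinct functions so obtained. By analyticity, they take pairwise different values at some point. Choose a neighborhood $\mathcal V$ of that point on which their ranges are disjoint.

Suppose that $\vth,\vth'\in\mathcal V$ give equivalent flows. The sets $\{f_i(\vth)\}$ and $\{f_i(\vth')\}$ then coincide, so $f_i(\vth)=f_i(\vth')$ for every $i$. For $l\ge2$, the labels $(1,1),(2,1),(1,l),(2,l)$ give the cross-ratio
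\[
\frac{2}{|\omega_1-\omega_2|^2}\bigg(\frac1{\sqrt{1-\vth_l^2}}-1\bigg),
\]
which determines $\vth_l\in(0,1)$. Thus $\vth=\vth'$, and Theorem \ref{thm:geo} is proved. \qed

\end{document}
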